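\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\Af}{\mathbb A_{\rm f}}
\newcommand{\Rd}{\dot{\R}^{2n}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\bk}{\backslash}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
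\numberwithin{equation}{section}

\title[The symplectic second moment formula]{The second moment of the Siegel transform for symplectic point processes, and its extremal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a second moment formula for the Siegel transform of every ergodic, square integrable point process in $\R^{2n}$, $n\geq2$, that is invariant under the symplectic group. It contains the formula of Kelmer and Yu for symplectic lattices, applies to the discrete orbits of arbitrary lattices in $\Sp(2n,\R)$, and is explicit for every polarization type. We then find the exact range of the normalized mean square discrepancy of a random symplectic lattice in large Borel sets. In particular, there are sets in which the variance of the number of lattice points is of smaller order than the volume. This answers a question of Kelmer and Yu.
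\end{abstract}
\maketitle

\section*{Introduction}
The Siegel transform of a function $f$ on $\R^d$ assigns to a discrete set $P$ of nonzero vectors the sum
$$F_f(P)=\sum_{v\in P}f(v).$$
Suppose that $P=\Lambda_{\rm pr}$ is the set of primitive vectors of a random unimodular lattice, that $d\geq 3$, and that $f$ is even. Then Rogers \cite{Rog} showed that $F_f$ has variance $2\|f\|_2^2/\zeta(d)$. This identity underlies Schmidt's theorem \cite{Sch} on counting points of a generic lattice in Borel sets.

Now let $n\geq2$, let $G=\Sp(2n,\R)$, and let $Y_n=\Sp(2n,\Z)\bk G$ be the space of symplectic lattices, with invariant probability measure $\mu_n$. Using Eisenstein series, Kelmer and Yu \cite{KY} found an isometry $\iota$ of $L^2_{\rm even}(\R^{2n})$ such that
\begin{equation}\label{e:KY}
\int_{Y_n}|F_f(\Lambda_{\rm pr})|^2d\mu_n(\Lambda)=\left|\frac1{\zeta(2n)}\int f\right|^2+\frac{2}{\zeta(2n)}\left(\|f\|_2^2+\ip{\iota f}{f}\right)
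\end{equation}
for even, bounded, compactly supported $f$. For a Borel set $B\subseteq\Rd=\R^{2n}\setminus\{0\}$ of finite positive volume put
$$D_{\rm pr}(\Lambda,B)=\left|\tfrac{\zeta(2n)\#(\Lambda_{\rm pr}\cap B)}{\vol(B)}-1\right|,\qquad D(\Lambda,B)=\left|\tfrac{\#(\Lambda\cap B)}{\vol(B)}-1\right|,$$
and let
$$M_{\rm pr}(B)=\vol(B)\int_{Y_n}D_{\rm pr}(\Lambda,B)^2d\mu_n,\qquad M(B)=\vol(B)\int_{Y_n}D(\Lambda,B)^2d\mu_n$$
be the normalized mean square discrepancies. Kelmer and Yu deduced that
\begin{equation}\label{e:KYbound}
M_{\rm pr}(B)\leq4\zeta(2n),\qquad M(B)\leq 4\zeta(n)^2/\zeta(2n).
\end{equation}
They left open whether the last two terms of \eqref{e:KY} can cancel for indicator functions, making the mean square much smaller.

Recently Holm and Kim \cite{HK} used Hecke operators to write the second moment on $Y_n$ in terms of the Radon and Fourier transforms; see also Conrad and Holm \cite{CH}, and the earlier work of Athreya and Konstantoulas \cite{AK}. For large balls centered at the origin, Holm and Kim showed that $M(B)$ tends to $4\zeta(2n-1)/\zeta(2n)-2$, just as for unimodular lattices. Thus balls exhibit no cancellation.

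We first show that a formula of the shape \eqref{e:KY} follows from symplectic invariance alone. By an \emph{invariant point process} we mean a $G$-invariant probability measure $\mu$ on the locally finite subsets of $\Rd$, not concentrated on the empty set. It is \emph{square integrable} if $\int\#(P\cap B)^2d\mu(P)<\infty$ for every compact $B\subseteq\Rd$. In that case $\int F_fd\mu=c\int f$ for a constant $c>0$, the \emph{intensity}. We call $\mu$ \emph{primitive} if almost surely $P\cap\R v=\{\pm v\}$ for all $v\in P$. The contribution of collinear pairs to the second moment is
$$A(f,h)=\int\sum_{\substack{v,w\in P\\ \R v=\R w}}f(v)\overline{h(w)}\,d\mu(P).$$
Finally, let $\cF$ be the symplectic Fourier transform, and let $\Theta$ be the self-adjoint generator of dilations, so that $r^{i\Theta}f(x)=r^nf(rx)$.

\begin{thm}\label{t:main}
Let $n\geq2$ and let $\mu$ be an ergodic, square integrable, invariant point process of intensity $c$. For any bounded Borel function $f$ with compact support in $\Rd$,
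\begin{equation}\label{e:general}
\int|F_f|^2d\mu=\left|c\int f\right|^2+A(f,f)+C(f,f),\qquad\text{where } |C(f,f)|\leq A(f,f).
\end{equation}
If $\mu$ is primitive, there is a measurable $m:\R\to\C$ with $|m|\leq1$ such that, with $\iota_\mu=m(\Theta)\cF$, every even $f\in L^1\cap L^2$ satisfies
\begin{equation}\label{e:primitive}
\int|F_f|^2d\mu=\left|c\int f\right|^2+2c\left(\|f\|_2^2+\ip{\iota_\mu f}{f}\right).
\end{equation}
\end{thm}

\begin{cor}\label{c:orbits}
Let $n\geq2$, let $\Gamma$ be any lattice in $G$ containing $-I$, and let $v\Gamma$ be any locally finite orbit in $\Rd$. Then \eqref{e:primitive} holds for the random set $v\Gamma g$, $g\in\Gamma\bk G$. In particular, the variance of $\#(v\Gamma g\cap B)$ is at most four times its mean, for every Borel set $B$ of finite volume.
\end{cor}

\begin{rem}
In general $\iota_\mu$ is only a contraction: it vanishes for a symmetrized Poisson process. The assumption $n\geq2$ is needed, although \eqref{e:KY} also holds for $n=1$. Indeed, an Eisenstein series of a Fuchsian lattice may have a pole at some $s\in(\frac12,1)$, and then the variance for large discs is at least of order $\vol(B)^{2s}$. See \cite{BF} for the planar case.
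\end{rem}

\begin{rem}
Siegel transforms of general $\SL_d(\R)$-invariant random measures were introduced by Veech \cite{Vee}. For that group, Rogers-type results are known with congruence conditions \cite{GKY} and for cut-and-project sets \cite{RSW}. When $d\geq3$ the group $\SL_d(\R)$ has a single orbit of independent pairs of vectors, whereas $G$ has a continuum of them. We never compute the weights of these orbits. Instead we play two subspaces of the spherical harmonics against each other, using only that a second moment is nonnegative. The sign that makes this possible already appears in the period formula of \cite{KY}.
\end{rem}

Combined with Poisson summation, this gives an explicit formula for lattices of any polarization type. For a lattice $L\subseteq\Q^{2n}$ of full rank, write $|L|$ for its covolume, $L^\perp$ for its symplectic dual, and $\Gamma_L$ for its stabilizer in $G$.

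\begin{thm}\label{t:type}
Let $n\geq2$. For any such $L$ and any $f\in L^1\cap L^2$, the mean of $|F_f(Lg\setminus\{0\})|^2$ over $g\in\Gamma_L\bk G$ equals
$$\frac{|\int f|^2}{|L|^2}+\sum_{r\in\Q^\times}\int_{\R^{2n}}\left(\frac{f(rx)}{|L\cap r^{-1}L|}+\frac{\cF f(rx)}{|L|\,|L\cap r^{-1}L^\perp|}\right)\overline{f(x)}\,dx.$$
\end{thm}

\begin{rem}
The case $L=\Z^{2n}$ is the formula of Holm and Kim. It amounts to the identity $\iota=\frac{\zeta(n-i\Theta)}{\zeta(n+i\Theta)}\cF$. For Schwartz functions and large $n$, Theorem \ref{t:type} can also be viewed as an instance of Weil's form of the Siegel formula \cite{Weil}.
\end{rem}

Our second result is that the inequality in \eqref{e:general} is sharp in both directions, already for symplectic lattices and indicator functions. A set $B$ is \emph{symmetric} if $B=-B$.

\begin{thm}\label{t:eigen}
Let $n\geq2$ and let $T$ be any of the operators $\iota,-\iota,\cF,-\cF$. There are symmetric sets $B_j\subseteq\R^{2n}$, each a finite disjoint union of balls, such that as $j\to\infty$
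$$\frac{\|T\chi_{B_j}-\chi_{B_j}\|_2}{\|\chi_{B_j}\|_2}\to0,\qquad\frac{\vol(B_j\cap rB_j)}{\vol(B_j)}\to r^{2n}\quad\text{for all } r\in\Q\cap(0,1].$$
\end{thm}

From this we obtain the optimal constants in \eqref{e:KYbound} and the answer to the question of Kelmer and Yu.

\begin{thm}\label{t:range}
Let $n\geq2$. For every Borel set $B\subseteq\Rd$ of finite positive volume,
\begin{equation}\label{e:range}
M_{\rm pr}(B)\in\big[0,\,4\zeta(2n)\big],\qquad M(B)\in\Big[0,\ \frac{8\zeta(2n-1)}{\zeta(2n)}-4\Big].
\end{equation}
Conversely, let $\kappa$ be any point of the first (respectively second) interval. Then there is an increasing family $\{B_V\}_{V>0}$ of bounded symmetric Borel sets with $\vol(B_V)=V$ such that $M_{\rm pr}(B_V)\to\kappa$ (respectively $M(B_V)\to\kappa$) as $V\to\infty$.
\end{thm}

\begin{rem}
Taking $\kappa=0$ gives sets with variance $o(\vol(B))$, which Rogers' formula rules out for unimodular lattices. Rogers' value for symmetric sets is the midpoint of the first interval, and the value of Holm and Kim for balls is the midpoint of the second. For $n=2$ the second constant in \eqref{e:KYbound} drops from $10$ to $4.885\ldots$. Our construction is qualitative: we do not decide whether the variance can be as small as $\vol(B)^{1-\delta}$ for some $\delta>0$.
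\end{rem}

\section{Preliminaries and notation}
\subsection{Notations}
Throughout, $n\geq2$, vectors are rows, $e(t)=e^{2\pi it}$ and $\T=\R/\Z$. The symplectic form is $\omega(x,y)=xJy^t$ with $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. We put $K=G\cap{\rm O}(2n)$ and $g_t={\rm diag}(tI,t^{-1}I)\in G$. Unlabelled norms of functions are $L^2$-norms.

For $g\in\GL_{2n}(\R)$ let
$$\pi(g)f(x)=|\det g|^{1/2}f(xg),\qquad g^\dagger=J^{-1}(g^t)^{-1}J.$$
Then $\omega(xg,yg^\dagger)=\omega(x,y)$ and $g^{\dagger\dagger}=g$. The symplectic Fourier transform
$$\cF f(x)=\int_{\R^{2n}}f(y)e(\omega(y,x))dy$$
is a unitary involution, and $\cF\pi(g)=\pi(g^\dagger)\cF$.

\subsection{Dilations}\label{s:dil}
For $r>0$ let $\tau_r=\pi(rI)=r^{i\Theta}$, so that $\cF\tau_r=\tau_{1/r}\cF$. Call a bounded sesquilinear form $b$ on $L^2(\R^{2n})$ \emph{direct} if $b(\tau_rf,\tau_rh)=b(f,h)$ for all $r$, and \emph{reversing} if $b(\tau_rf,\tau_{1/r}h)=b(f,h)$ for all $r$. A form with both properties is zero, since then $b(f,h)=b(\tau_{r^2}f,h)$ and $\tau_{r^2}f\to0$ weakly as $r\to\infty$.

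Let $Zf(x)=\sum_{k\geq1}f(kx)$. This operator is bounded on $L^1$. Since $n\geq2$, it is bounded and invertible on $L^2$, where
$$Z=\sum_{k\geq1}k^{-n}\tau_k=\prod_p(1-p^{-n}\tau_p)^{-1}$$
with convergence in operator norm. For a lattice $\Lambda$ we have $F_f(\Lambda\setminus\{0\})=F_{Zf}(\Lambda_{\rm pr})$.

\subsection{Point processes}\label{s:pp}
Let $\mu$ be a square integrable invariant point process. The measure $B\mapsto\int\#(P\cap B)d\mu$ is a $G$-invariant Radon measure on $\Rd$, hence is $c$ times Lebesgue measure. In particular $F_f$ is defined almost everywhere for $f\in L^1$, and $\int|F_f|d\mu\leq c\|f\|_1$.

Suppose that the variance of $F_f$ is $O(\|f\|_2^2)$ for $f\in C_c(\Rd)$. If $f_j\in C_c(\Rd)$ converge to $f$ in $L^1\cap L^2$, then $F_{f_j}$ is Cauchy in $L^2(\mu)$ and converges to $F_f$ in $L^1(\mu)$. So in this case covariance formulas extend by continuity to $L^1\cap L^2$.

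The group $G$ acts unitarily on $L^2(\mu)$ by $\pi(g)\Phi(P)=\Phi(Pg)$, and $F_{\pi(g)f}=\pi(g)F_f$. If $\mu$ is ergodic and $\Phi\in L^2(\mu)$ has mean zero, then $\ip{\pi(g)\Phi}{\Phi}\to0$ as $g\to\infty$ in $G$, by the Howe--Moore theorem \cite{HM}.

\subsection{Spherical harmonics}\label{s:harm}
Let $\cH_l$ be the space of spherical harmonics of degree $l$ on $S^{2n-1}$. These are irreducible, pairwise inequivalent representations of ${\rm O}(2n)$. In the coordinates $z_j=x_j+ix_{n+j}$ the matrix $J$ is multiplication by $i$. On $\cH_l$ we have $\pi(J)^2=(-1)^l$, so the eigenvalues of $\pi(J)$ lie in $\{\pm i^l\}$. For $l\geq1$ \emph{both occur}, as is shown by the harmonic polynomials $z_1^l$ and $z_1^{l-1}\bar z_2$. This uses $n\geq2$.

Let $\Pi=\int_K\pi(k)dk$. As $K$ is transitive on the sphere, $\Pi$ replaces a function on $\R^{2n}$ by its spherical averages.

\section{The second moment formula}
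\subsection{Invariant measures on pairs}
We start by showing that a $G$-invariant measure on pairs of vectors has a larger symmetry group. For a Radon measure $\nu$ on $\Rd\times\Rd$ and $f,h\in C_c(\Rd)$, let $A_\nu(f,h)$ and $R_\nu(f,h)$ be the integrals of $f(x)\overline{h(y)}$ against $\nu$ over the collinear pairs and over the independent pairs, respectively.

\begin{Lem}\label{l:pairs}
If $\nu$ is $G$-invariant, then for every $g\in\GL_{2n}(\R)$
$$A_\nu(\pi(g)f,\pi(g)h)=A_\nu(f,h),\qquad R_\nu(\pi(g)f,\pi(g^\dagger)h)=R_\nu(f,h).$$
\end{Lem}
\begin{proof}
Write a collinear pair as $(rx,x)$ with $r\in\R^\times$. The group $G$ fixes $r$ and is transitive in $x$. So on collinear pairs $\nu$ is the product of Lebesgue measure in $x$ and some measure in $r$. The first identity follows.

The map $\omega:\Rd\times\Rd\to\R$ is a submersion. Let $\lambda_t$ be the smooth measures on its fibers for which $dx\,dy=\int\lambda_t\,dt$. The map $(x,y)\mapsto(xg,yg^\dagger)$ preserves $\omega$ and Lebesgue measure, hence every $\lambda_t$. The collinear pairs form a manifold of dimension $2n+1<4n-1$, so they are null for every $\lambda_t$.

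Disintegrate the restriction of $\nu$ to the independent pairs along $\omega$. Almost every fiber measure is Radon and invariant under a countable dense subgroup of $G$, hence under $G$. By Witt's theorem the independent pairs with $\omega(x,y)=t$ form a single $G$-orbit, so the fiber measure is a multiple of $\lambda_t$. The restriction of $\nu$ is therefore $\int\lambda_t\,d\eta(t)$ for some measure $\eta$ on $\R$. This gives the second identity.
\end{proof}

For the rest of this section let $\mu$ be as in Theorem \ref{t:main}, and let $\nu=\int\sum_{v,w\in P}\delta_{(v,w)}d\mu(P)$. This measure is Radon by square integrability. We have $A_\nu=A$, and with $R=R_\nu$,
\begin{equation}\label{e:AR}
\int F_f\overline{F_h}\,d\mu=A(f,h)+R(f,h).
\end{equation}
The form $A$ is positive semidefinite, because $A(f,f)$ is the mean of the sum of $|F_f(P\cap\ell)|^2$ over all lines $\ell$ through the origin.

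\subsection{Non-spherical functions}
\begin{Prop}\label{p:nonsph}
If $f\in C_c(\Rd)$ and $\Pi f=0$, then $R(f,f)\leq A(f,f)$.
\end{Prop}
\begin{proof}
For $k\in{\rm O}(2n)$ we have $k^\dagger=J^{-1}kJ$. By Lemma \ref{l:pairs}, the forms $A$ and
$$R'(f,h)=R(f,\pi(J)^{-1}h)$$
are therefore ${\rm O}(2n)$-invariant. For $\rho\in C_c(\R^+)$ and $Y\in\cH_l$, write $\rho Y$ for the function $\rho(\|x\|)Y(x/\|x\|)$. By Schur's lemma, harmonics of different degrees are orthogonal for both forms, and for $Y,Y'\in\cH_l$
$$A(\rho Y,\rho'Y')=a_l(\rho,\rho')\ip{Y}{Y'},\qquad R(\rho Y,\rho'Y')=r_l(\rho,\rho')\ip{Y}{\pi(J)Y'}$$
with scalars $a_l(\rho,\rho')$ and $r_l(\rho,\rho')$.

Let $l\geq1$ and let $Y\in\cH_l$ be a unit eigenvector of $\pi(J)$. By \S\ref{s:harm} there is a unit eigenvector $Y^*\in\cH_l$ with the opposite eigenvalue. Hence
$$0\leq\int|F_{\rho Y^*}|^2d\mu=A(\rho Y^*,\rho Y^*)+R(\rho Y^*,\rho Y^*)=A(\rho Y,\rho Y)-R(\rho Y,\rho Y).$$
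Choose in each $\cH_l$, $l\geq 1$, an orthonormal basis of eigenvectors. For a finite sum $f=\sum_Y\rho_YY$ over these basis vectors all cross terms vanish, so $R(f,f)\leq A(f,f)$. Any $f$ as in the statement is a uniform limit of such sums supported in a fixed annulus, and the inequality passes to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Let $f\in C_c(\Rd)$ and $\Phi=F_f-c\int f$. We remove the spherical part by translating with $g_t$. Put $f_t=(1-\Pi)\pi(g_t)f$. Averaging over $K$ is an orthogonal projection on $L^2(\mu)$, so
$$\|\Phi\|^2=\|\Pi\pi(g_t)\Phi\|^2+\|F_{f_t}\|^2.$$
The first term equals $\int_K\ip{\pi(g_t^{-1}kg_t)\Phi}{\Phi}dk$. For $k=\left(\begin{smallmatrix}a&b\\-b&a\end{smallmatrix}\right)$ with $b\neq0$, and so for almost every $k$, we have $g_t^{-1}kg_t\to\infty$ as $t\to\infty$. By Howe--Moore and dominated convergence this term tends to $0$. For the second term, Proposition \ref{p:nonsph} gives
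$$\|F_{f_t}\|^2\leq2A(f_t,f_t)\leq2A(\pi(g_t)f,\pi(g_t)f)=2A(f,f).$$
The middle inequality holds because $A$ is positive semidefinite and $K$-invariant, so that $\Pi$ is an orthogonal projection for $A$ too. Thus $0\leq\|\Phi\|^2\leq2A(f,f)$. By \eqref{e:AR}, this is \eqref{e:general} with
$$C(f,h)=R(f,h)-c^2\int f\int\overline h.$$
A bounded Borel function of compact support is an almost everywhere limit of uniformly bounded continuous functions with a common compact support. Almost every $P$ avoids a given null set, so \eqref{e:general} extends to such functions by dominated convergence.

Now let $\mu$ be primitive. For even $f,h$ we have $A(f,h)=2c\ip fh$. Hence $C(f,h)=2c\ip{\iota_\mu f}{h}$ for a self-adjoint contraction $\iota_\mu$ of $L^2_{\rm even}(\R^{2n})$, and \eqref{e:primitive} follows by \S\ref{s:pp}.

It remains to identify $\iota_\mu$. The invariance of $R$ in Lemma \ref{l:pairs} is shared by the form $\int f\int\overline h$, so $\iota_\mu\pi(g)=\pi(g^\dagger)\iota_\mu$. Thus $\iota_\mu\cF$ commutes with $\pi(\GL_{2n}(\R))$. It therefore preserves the radial functions, where it commutes with dilations and so equals a Mellin multiplier $m(\Theta)$ with $|m|\leq1$. The operator $\iota_\mu\cF-m(\Theta)$ also commutes with $\pi(\GL_{2n}(\R))$, and it kills $e^{-\|x\|^2}$. Hence it kills $e^{-Q(x)}$ for every positive definite quadratic form $Q$. Differentiating in $Q$, we see that it kills every even polynomial multiple of $e^{-\|x\|^2}$. These are dense in $L^2_{\rm even}$, so $\iota_\mu=m(\Theta)\cF$.\qed

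\section{Lattices and discrete orbits}
In this section we use from \cite{KY} that the nonzero points of a $\mu_n$-random lattice form a square integrable process; see \eqref{e:KYbound}. All the processes below are ergodic, being images of transitive actions.

\subsection{Proof of Theorem \ref{t:type}}
The group $\Gamma_L$ is commensurable with $\Sp(2n,\Z)$, and $L\subseteq N^{-1}\Z^{2n}$ for some $N$. Passing to a common finite cover, we see that $Lg\setminus\{0\}$ is square integrable. Write $F^L_f$ for its Siegel transform and $c_L$ for its intensity. For Schwartz $f$, Poisson summation gives
\begin{equation}\label{e:Poisson}
f(0)+F^L_f=|L|^{-1}\Big(\int f+F^{L^\perp}_{\cF f}\Big).
\end{equation}
Taking means when $f(0)=0$, so that $\int\cF f=0$, shows that $c_L=|L|^{-1}$.

Let $L'$ be $L$ or $L^\perp$; both are preserved by $\Gamma_L$. Let $\nu'$ be the mean counting measure of pairs of nonzero vectors in $L'g\times Lg$, and put $A_{L'}=A_{\nu'}$. The collinear pairs are $(rw,w)$ with $r\in\Q^\times$ and $0\neq w\in(L\cap r^{-1}L')g$. Applying the formula for the intensity to these lattices,
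$$A_{L'}(f,h)=\sum_{r\in\Q^\times}\frac1{|L\cap r^{-1}L'|}\int f(rx)\overline{h(x)}dx.$$
For $r=a/b$ in lowest terms we have $|L\cap r^{-1}L'|\gg b^{2n}$, so the summand is $O(|ab|^{-n}\|f\|\|h\|)$. Hence $A_{L'}$ is bounded on $L^2$. By Theorem \ref{t:main} for $L$ and for $L^\perp$, and Cauchy--Schwarz, the covariance of $F_f^{L'}$ and $F^L_h$ is bounded on $L^2$ too. Write it as $A_{L'}(f,h)+C_{L'}(f,h)$. By Lemma \ref{l:pairs}, $A_{L'}$ is direct and $C_{L'}$ is reversing.

Taking the covariance of \eqref{e:Poisson} with $F^L_h$ and rearranging gives
$$C_L(f,h)-|L|^{-1}A_{L^\perp}(\cF f,h)=|L|^{-1}C_{L^\perp}(\cF f,h)-A_L(f,h).$$
The left side is reversing and the right side is direct, so both vanish by \S\ref{s:dil}. The variance of $F_f^L$ is thus $A_L(f,f)+|L|^{-1}A_{L^\perp}(\cF f,f)$, as claimed.\qed

\subsection{The isometry}
Take $L=L^\perp=\Z^{2n}$ and $f,h$ even. Summing over each line first shows that $A_L(f,h)=\frac2{\zeta(2n)}\ip{Zf}{Zh}$. Comparing Theorem \ref{t:type} for $f$ with \eqref{e:KY} for $Zf$ gives $\ip{\iota Zf}{Zf}=\ip{Z\cF f}{Zf}$. By polarization and the invertibility of $Z$,
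\begin{equation}\label{e:iota}
\iota=Z\cF Z^{-1}=\prod_p\frac{1-p^{-n}\tau_{1/p}}{1-p^{-n}\tau_p}\cdot\cF,
\end{equation}
with convergence in operator norm. In particular $\iota$ is a unitary involution.

\subsection{Proof of Corollary \ref{c:orbits}}
We must check that the process is square integrable and primitive. The stabilizer $Q$ of $v$ is generated by unipotent one-parameter subgroups. By Ratner's theorem \cite{Rat}, every orbit closure of such a group in $\Gamma\bk G$ is a homogeneous subspace of finite volume. As $v\Gamma$ is closed in $Q\bk G$, the orbit $\Gamma\bk\Gamma Q$ is closed, so $\Gamma\cap Q$ is a lattice in $Q$. The normalizer of $Q$ rescales its Haar measure, so there are closed $Q$-orbits of arbitrarily small volume, and $\Gamma$ is not cocompact.

By Margulis' arithmeticity theorem \cite{Mar}, $\Gamma$ is then commensurable with the integer points of a $\Q$-form of $G$. By the Borel density theorem $Q$ is defined over $\Q$, and hence so is its normalizer, the stabilizer of the line $\R v$. In a non-split form of $\Sp_{2n}$, the rational parabolic subgroups are stabilizers of flags of even-dimensional isotropic subspaces \cite{Tits}. Our form is therefore split. This means that $\Gamma$ is commensurable with the stabilizer of a lattice $L\subseteq\R^{2n}$ that contains $v$ and is a dilate of a symplectic lattice.

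Let $\Gamma'$ be a normal subgroup of finite index in $\Gamma$ that preserves $L$, and write $\Gamma=\bigcup_i\Gamma'\gamma_i$. Then $v\Gamma\subseteq\bigcup_iL\gamma_i$. For random $g\in\Gamma'\bk G$, each $L\gamma_ig$ is a fixed dilate of a $\mu_n$-random lattice. This gives square integrability. The same inclusion shows that $v\Gamma$ does not accumulate at $0$, so $v\gamma=\lambda v$ forces $\lambda=\pm1$, and the process is primitive. The variance bound follows by applying \eqref{e:primitive} to the even part of $\chi_B$.\qed

\section{Extremal sets}
We now prove Theorem \ref{t:eigen}. We first construct an almost invariant indicator function in a model that has an auxiliary finite group, on which we are free to choose a unitary operator. We then imitate this operator by the Fourier transform over a finite field. Finally we transplant the whole model into $\R^{2n}$.

Fix a finite set $S$ of primes, generating the subgroup $\langle S\rangle$ of $\Q^\times$. Let $W$ be one of the expressions
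\begin{equation}\label{e:W}
\pm1,\qquad\pm\prod_{p\in S}\frac{1-p^{-n}\tau_{1/p}}{1-p^{-n}\tau_p}.
\end{equation}
Then $W=\sum_{r\in\langle S\rangle}w_r\tau_r$ with real, absolutely summable coefficients. This series defines a unitary operator in any unitary representation $\tau$ of $\langle S\rangle$. If $\cF$ is a unitary involution of the same space with $\cF\tau_r=\tau_{1/r}\cF$, then $W\cF$ is again a unitary involution.

\subsection{Shifting indicator functions}
In this section $E$ denotes a finite power of $\Z/4\Z$, with counting measure. Let $m$ be a function on its dual with $|m|=1$ and $m(-\gamma)=\overline{m(\gamma)}$. We call the operator $\hat\varphi(\gamma)\mapsto m(\gamma)\hat\varphi(\gamma)$ on $L^2(E)$ a \emph{rotation}, and $\hat\varphi(\gamma)\mapsto m(\gamma)\hat\varphi(-\gamma)$ a \emph{reflection}. Rotations commute with each other. If $V$ is a rotation and $U$ a reflection, then $VU$ is a reflection and $UV=V^{-1}U$.

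The next lemma says that a rotation can nearly shift a sequence of sets whose sizes form any prescribed geometric progression. The proof imitates the creation operator of the harmonic oscillator. We use multi-index notation.

\begin{Lem}\label{l:shift}
Let $\lambda_1,\dots,\lambda_k,\eta>0$ and $M\geq1$. There are a group $E$, rotations $V_1,\dots,V_k$, and disjoint nonempty sets $E_a\subseteq E$, indexed by $a\in\Z^k\cap[-M,M]^k$, such that
$$\|V^a\chi_{E_0}-\lambda^{a/2}\chi_{E_a}\|\leq\eta\|\chi_{E_0}\|\qquad\text{for all such }a.$$
\end{Lem}
\begin{proof}
By taking products we may assume that $k=1$. In $(\Z/4\Z)^N$ let $\Sigma^N_j$ be the set of vectors with $j$ entries equal to $1$ and the others $0$. Let $\sigma_j$ be its indicator function, normalized in $L^2$. Let $L$ be the sum of the translations by the $N$ standard basis vectors. For fixed $j$ and $i\in\{1,2\}$, the function $L^i\chi_{\Sigma^N_j}$ equals $(j+i)!/j!$ on $\Sigma^N_{j+i}$. Off this set it is $O(1)$ and is supported on $O(N^{j+i-1})$ points. Hence, as $N\to\infty$,
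$$N^{-i/2}L^i\sigma_j=\sqrt{(j+i)!/j!}\ \sigma_{j+i}+o(1).$$
Let $t$ be a large integer and $L_0=(Nt)^{-1/2}L$. In the rest of the proof we first let $N\to\infty$ and then $t\to\infty$. For $|j-t|\leq M$ we obtain $\|L_0\sigma_j-\sigma_{j+1}\|\to0$ and $\|L_0^2\sigma_j\|\to1$.

Since $L_0$ is convolution with a real function, $L_0=V|L_0|$ for a rotation $V$. By Plancherel's theorem,
$$\|(L_0-V)\sigma_j\|^2=\|(|L_0|-1)\sigma_j\|^2\leq\|(|L_0|^2-1)\sigma_j\|^2=\|L_0^2\sigma_j\|^2-2\|L_0\sigma_j\|^2+1\to0.$$
It follows that $\|V^a\sigma_t-\sigma_{t+a}\|\to0$ for $|a|\leq M$.

Take a second copy of this construction, with $N'=\lfloor\lambda_1N\rfloor$ and rotation $V'$. On the product group put $V_1=V\otimes V'^{-1}$ and $E_a=\Sigma^N_{t+a}\times\Sigma^{N'}_{t-a}$. Then $V_1^a$ takes the normalized indicator of $E_0$ to that of $E_a$, up to $o(1)$. Since $\#E_0/\#E_a\to\lambda_1^a$, the lemma follows.
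\end{proof}

\subsection{The model}
Let $\Q_S=\prod_{p\in S}\Q_p$ and
$$X=\R^{2n}\times\R^{2n}\times\Q_S^{2n},$$
with self-dual Haar measure. Let $\cF_X$ be the tensor product of the symplectic Fourier transforms of the factors. The group $\cA=\R^+\times\R^+\times\langle S\rangle$ acts on $X$ by dilating each factor, and $\alpha=(a,b,r)$ multiplies volumes by $\Delta(\alpha)=(ab/r)^{2n}$. Put $\tau_\alpha h=\Delta(\alpha)^{1/2}h(\alpha\,\cdot)$, and $\tau_r=\tau_{(r,r,r)}$ for $r\in\langle S\rangle$. The unitary operator $T_X=W\cF_X$ satisfies $T_X\tau_\alpha=\tau_\alpha^{-1}T_X$.

For $z\in\Q_S^{2n}$ with all components nonzero let $\varrho(z)=\prod_{p\in S}\|z_p\|_p^{-1}\in\langle S\rangle$, where $\|\cdot\|_p$ is the maximum norm. Call a function of $(x,y,z)\in X$ \emph{radial} if it depends only on $(\|x\|,\|y\|,\varrho(z))\in\cA$. Multiplication by a constant times $\Delta^{1/2}$ identifies the radial functions in $L^2(X)$ with $L^2(\cA)$, and the $\tau_\alpha$ with translations. The operator $T_X$ preserves real radial functions.

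The sum over a cube in the next proof is the usual F{\o}lner construction of almost invariant vectors. Its use to move an operator from one tensor factor to the other is in the spirit of the embezzling states of van Dam and Hayden \cite{vDH}.

\begin{Prop}\label{p:model}
Let $\Omega\subseteq X$ be a radial set of finite positive volume, and let $\varepsilon>0$. There are a group $E$, a reflection $U$ of $L^2(E)$, and a nonempty set $\widetilde\Omega\subseteq X\times E$, such that
$$\|(T_X\otimes U)\chi_{\widetilde\Omega}-\chi_{\widetilde\Omega}\|\leq\varepsilon\|\chi_{\widetilde\Omega}\|$$
and every nonempty fiber of $\widetilde\Omega$ over $E$ has the form $\alpha\Omega$ with $\alpha\in\cA$.
\end{Prop}
\begin{proof}
It suffices to obtain the bound $O(\varepsilon)$. Let $u=\chi_\Omega$. Since $u$ is real,
$$\ip{\tau_\alpha T_Xu}{T_Xu}=\ip{\tau_\alpha^{-1}u}{u}=\ip{\tau_\alpha u}{u}\qquad(\alpha\in\cA).$$
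So $u$ and $T_Xu$, viewed in $L^2(\cA)$, have Fourier transforms of equal modulus on $\hat\cA=\R^2\times\T^S$. On the half of $\hat\cA$ where the first coordinate is positive, write $\hat u=e^{i\theta}\widehat{T_Xu}$ with $\theta$ real, bounded and measurable. Extend $\theta$ as an odd function. Both $u$ and $T_Xu$ are real, so the identity then holds almost everywhere.

Trigonometric polynomials are dense in $L^2$ of the finite symmetric measure $|\hat u|^2$. Approximate $\theta$ by one, and take its real odd part. This gives $\alpha_1,\dots,\alpha_k\in\cA$ and $b_1,\dots,b_k\in\R$ with
\begin{equation}\label{e:H}
\|e^HT_Xu-u\|\leq\varepsilon\|u\|,\qquad H=\sum_jb_j(\tau_{\alpha_j}-\tau_{\alpha_j}^{-1}).
\end{equation}

Let $M$ be a large integer and $\mathcal Q=\Z^k\cap[-M,M]^k$. Apply Lemma \ref{l:shift} with $\lambda_j=\Delta(\alpha_j)^{-1}$ and with $\eta$ small in terms of $M,k,\varepsilon$. Consider the commuting unitaries $\cV_j=\tau_{\alpha_j}\otimes V_j$. The sets $E_a$ are disjoint, so for $h\in L^2(X)$ and $I\subseteq\mathcal Q$
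\begin{equation}\label{e:orth}
\tfrac12\sqrt{\#I}\,\|h\otimes\chi_{E_0}\|\leq\Big\|\sum_{a\in I}\cV^a(h\otimes\chi_{E_0})\Big\|\leq2\sqrt{\#I}\,\|h\otimes\chi_{E_0}\|.
\end{equation}
Define
$$f=\sum_{a\in\mathcal Q}\cV^a(u\otimes\chi_{E_0}),\qquad\widetilde\Omega=\bigcup_{a\in\mathcal Q}\alpha^{-a}\Omega\times E_a.$$
We have $\tau_{\alpha^a}u=\lambda^{-a/2}\chi_{\alpha^{-a}\Omega}$. So the weights cancel, and $\|f-\chi_{\widetilde\Omega}\|\leq\varepsilon\|f\|$ for small $\eta$. It is therefore enough to prove the estimate for $f$.

Let $U_0$ be the reflection with $m=\hat\chi_{E_0}/\overline{\hat\chi_{E_0}}$, where we put $m=1$ at zeros of $\hat\chi_{E_0}$. It fixes $\chi_{E_0}$, and $e^HT_X\otimes U_0$ conjugates $\cV^a$ to $\cV^{-a}$. As $\mathcal Q=-\mathcal Q$, \eqref{e:H} and \eqref{e:orth} give
\begin{equation}\label{e:step1}
\|(e^HT_X\otimes U_0)f-f\|=\Big\|\sum_{a\in\mathcal Q}\cV^a\big((e^HT_Xu-u)\otimes\chi_{E_0}\big)\Big\|\leq4\varepsilon\|f\|.
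\end{equation}

Finally we move $e^H$ to the second factor. In $\cV_jf-f$ only two faces of the cube survive, so $\|\cV_jf-f\|\leq8M^{-1/2}\|f\|$ by \eqref{e:orth}. Put $H'=\sum_jb_j(V_j^{-1}-V_j)$. We have
$$\tau_{\alpha_j}^{\pm1}\otimes1-1\otimes V_j^{\mp1}=(1\otimes V_j^{\mp1})(\cV_j^{\pm1}-1),$$
and $1\otimes H'-H\otimes1$ is skew-adjoint. Hence for large $M$
\begin{equation}\label{e:step2}
\|(e^{-H}\otimes e^{H'})f-f\|\leq\|(1\otimes H'-H\otimes1)f\|\leq16M^{-1/2}\sum_j|b_j|\,\|f\|\leq\varepsilon\|f\|.
\end{equation}
The operator $e^{H'}$ is a rotation, so $U=e^{H'}U_0$ is a reflection. By \eqref{e:step1} and \eqref{e:step2}, $\|(T_X\otimes U)f-f\|\leq5\varepsilon\|f\|$.
\end{proof}

\subsection{Reflections as finite Fourier transforms}
For a prime $q\notin S$, give each point of $\F_q^2$ mass $1/q$, and put
$$\cF_qh(s,t)=\frac1q\sum_{s',t'\in\F_q}h(s',t')\,e\Big(\frac{st'-s't}q\Big),\qquad\tau_rh(s,t)=h(rs,rt)\quad(r\in\langle S\rangle).$$
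The next lemma was suggested by the independence of the arguments of Gauss sums \cite{Katz}, but its proof is elementary.

\begin{Lem}\label{l:finite}
Let $U$ be a reflection of $L^2(E)$ and $\eta>0$. There are a prime $q\notin S$, a number $\beta>0$, and linear maps $j_\pm:L^2(E)\to L^2(\F_q^2)$ with the following properties.
\begin{enumerate}
\item The maps $\beta^{-1}j_\pm$ send indicator functions to indicator functions of symmetric sets.
\item The following operators have norm at most $\eta$:
$$j_\pm^*j_\pm-1,\qquad j_-^*j_+,\qquad\cF_qj_+-j_-U,\qquad\tau_pj_\pm-j_\pm\quad(p\in S).$$
\end{enumerate}
\end{Lem}
\begin{proof}
It suffices to obtain the bound $O(\eta)$.

\emph{Passing to a torus.} For large $N$ embed $E$ in $(\frac14\Z/\Z)^N\subseteq\T^N$. Let $h$ be the $L^2$-normalized indicator of the cube $(-\frac18,\frac18)^N$, and define an isometry $L^2(E)\to L^2(\T^N)$ by $\varphi^\sharp=\sum_{x\in E}\varphi(x)h(\cdot-x)$. Regard the function $m$ that defines $U$ as a function on $\Z^N$. As $h$ is even,
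\begin{equation}\label{e:sharp}
\widehat{\varphi^\sharp}(\gamma)=\hat h(\gamma)\sum_{x\in E}\varphi(x)e(-\gamma\cdot x),\qquad\widehat{(U\varphi)^\sharp}(\gamma)=m(\gamma)\widehat{\varphi^\sharp}(-\gamma).
\end{equation}
Under the probability measure $|\hat h|^2$ on $\Z^N$ the coordinates are independent, and each equals $1$ with a fixed positive probability. So we can fix $N$ and a finite symmetric set $\Xi$ of \emph{primitive} vectors with $\sum_{\gamma\notin\Xi}|\hat h(\gamma)|^2\leq\eta^2/\#E$. Then
\begin{equation}\label{e:tail}
\sum_{\gamma\notin\Xi}|\widehat{\varphi^\sharp}(\gamma)|^2\leq\eta^2\|\varphi\|^2.
\end{equation}

\emph{Choosing characters.} Fix a prime $p_0\notin S$. To the pairs $\pm\gamma\in\Xi$ assign distinct large primes $p_\gamma\notin S\cup\{p_0\}$. If $\gamma'\in\Xi\setminus\{\pm\gamma\}$, then $\gamma$ and $\gamma'$ are independent modulo $p_\gamma$. By the Chinese remainder theorem there is thus $b\in\Z^N$ such that each $p_\gamma$ divides $b\cdot\gamma$ exactly once, and divides $b\cdot\gamma'$ for no $\gamma'\in\Xi\setminus\{\pm\gamma\}$. The integers $b\cdot\gamma$, $\gamma\in\Xi$, are distinct and nonzero. Their absolute values, taken once for each pair, together with the primes in $S\cup\{p_0\}$, form a multiplicatively independent list $n_1,\dots,n_l$.

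A fixed nontrivial monomial in the $n_i^{\pm1}$ is not congruent to $\pm1$ modulo a large prime $q$. By Weyl's criterion, the points $(\psi(n_i))_i$, where $\psi$ runs over the homomorphisms $\F_q^\times/\{\pm1\}\to\T$, become equidistributed in $\T^l$ as $q\to\infty$. Applying this in each of $N$ coordinates, we find homomorphisms $\psi=\psi_q:\F_q^\times/\{\pm1\}\to\T^N$ such that, as $q\to\infty$,
\begin{equation}\label{e:psi}
\psi(p)\to0\quad(p\in S),\qquad e(-\gamma\cdot\psi(b\cdot\gamma))\to m(\gamma)\quad(\gamma\in\Xi),
\end{equation}
and $\psi(p_0)$ tends to a point generating a dense subgroup of $\T^N$. The conditions for $\gamma$ and $-\gamma$ agree, because $m(-\gamma)=\overline{m(\gamma)}$. The condition at $p_0$ ensures that, for each fixed nonzero $\gamma\in\Z^N$, the character $e(\gamma\cdot\psi)$ is nontrivial for all large $q$.

\emph{The maps.} Define $\phi_\pm:\F_q\times\F_q^\times\to\T^N$ by
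$$\phi_\pm(s,t)=\psi(t)\pm\frac{st^{-1}}q\,b.$$
Let
$$j_\pm\varphi=(q-1)^{-1/2}\varphi^\sharp\circ\phi_\pm,\qquad e^\pm_\gamma=(q-1)^{-1/2}e(\gamma\cdot\phi_\pm),$$
both extended by zero to $t=0$. The maps $\phi_\pm$ are even, so (1) holds with $\beta=2^N(q-1)^{-1/2}$.

For fixed $\gamma\neq0$ and large $q$ the function $e^\pm_\gamma$ has sum zero: sum over $s$ if $b\cdot\gamma\neq0$, and over $t$ otherwise. Hence the values of $\phi_\pm$ become equidistributed in $\T^N$. The functions $\varphi^\sharp$ are Riemann integrable and form a finite-dimensional space. So by \eqref{e:tail}, for large $q$ and all $\varphi$,
\begin{equation}\label{e:trunc}
\Big\|j_\pm\varphi-\sum_{\gamma\in\Xi}\widehat{\varphi^\sharp}(\gamma)e_\gamma^\pm\Big\|\leq2\eta\|\varphi\|.
\end{equation}
For large $q$ the $2\#\Xi$ functions $e^\pm_\gamma$, $\gamma\in\Xi$, are orthonormal. Indeed, summing over $s$ disposes of all off-diagonal inner products except $\ip{e^+_\gamma}{e^-_{-\gamma}}$, which is the mean of the nontrivial character $e(2\gamma\cdot\psi)$. Moreover,
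$$\tau_pe_\gamma^\pm=e(\gamma\cdot\psi(p))\,e^\pm_\gamma,\qquad\cF_qe^+_\gamma=e(\gamma\cdot\psi(b\cdot\gamma))\,e^-_{-\gamma}.$$
For the second identity, note that the sum over $s'$ in $\cF_qe^+_\gamma(s,t)$ vanishes unless $tt'=b\cdot\gamma$. Together with \eqref{e:sharp}--\eqref{e:trunc}, these facts prove (2).
\end{proof}

\subsection{Transfer to Euclidean space}
Let $\Af$ be the ring of finite adeles, and put $X'=\R^{2n}\times\R^{2n}\times\Af^{2n}$. We consider functions on $X'$ that are even in each of the three variables. For rational $r>0$ define
$$\tau_r\Phi(x,y,z)=r^n\Phi(rx,ry,rz),\qquad\cF'(a\otimes b\otimes\phi)=\cF b\otimes\cF a\otimes\cF\phi.$$
Note that $\cF'$ interchanges the two real factors. Both operators are unitary, $\cF'$ is an involution, and $\cF'\tau_r=\tau_{1/r}\cF'$.

Let $\mathcal C$ be the span of the functions $a\otimes b\otimes\phi$ with even factors, where $a$ and $b$ are continuous almost everywhere and $O((1+\|x\|)^{-2n-1})$, and $\phi$ is locally constant with compact support. For $\Phi\in\mathcal C$ and $0<\delta<1$ put
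$$\cJ_\delta\Phi(x)=\sum_{v\in\Q^{2n}}\Phi\Big(\delta v,\frac{x-v}\delta,v\Big).$$
Only $v$ in a fixed lattice contribute. This is a comb with narrow teeth and a wide envelope, as in the states of Gottesman, Kitaev and Preskill \cite{GKP}.

\begin{Lem}\label{l:transfer}
For $\Phi,\Phi'\in\mathcal C$ we have $\tau_r\cJ_\delta\Phi=\cJ_\delta\tau_r\Phi$, and as $\delta\to0$
$$\ip{\cJ_\delta\Phi}{\cJ_\delta\Phi'}\to\ip\Phi{\Phi'},\qquad\ip{\cF\cJ_\delta\Phi}{\cJ_\delta\Phi'}\to\ip{\cF'\Phi}{\Phi'}.$$
\end{Lem}
\begin{proof}
The identity for $\tau_r$ follows by replacing $v$ with $rv$. For pure tensors,
$$\ip{\cJ_\delta\Phi}{\cJ_\delta\Phi'}=\delta^{2n}\sum_{v,v'}\phi(v)a(\delta v)\overline{\phi'(v')a'(\delta v')}\int b(y)\overline{b'\Big(y+\frac{v-v'}\delta\Big)}dy.$$
The terms with $v\neq v'$ contribute $O(\delta^{2n+1})$. The terms with $v=v'$ form Riemann sums over finitely many cosets of a lattice, and tend to $\ip a{a'}\ip b{b'}\ip\phi{\phi'}$. This proves the first limit.

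By the first limit and approximation in $L^2$, it suffices to prove the second when $\Phi=a\otimes b\otimes\phi$ with $a,b$ Schwartz. Poisson summation then gives
$$\cF\cJ_\delta\Phi(x)=\delta^{2n}\cF b(\delta x)\sum_v\phi(v)a(\delta v)e(\omega(v,x))=\cF b(\delta x)\sum_v\cF\phi(v)\,\cF a\Big(\frac{x-v}\delta\Big).$$
Replacing $\cF b(\delta x)$ by $\cF b(\delta v)$ in each term yields $\cJ_\delta\cF'\Phi(x)$. With $y=(x-v)/\delta$, the mean value theorem gives
$$|\cF b(\delta v+\delta^2y)-\cF b(\delta v)|\,|\cF a(y)|\ll\delta^2(1+\|\delta v\|)^{-2n-1}(1+\|y\|)^{-2n-1}.$$
So the error is at most $\delta^2\cJ_\delta\Phi_0$ for a fixed $\Phi_0\in\mathcal C$. By the first limit it tends to $0$ in $L^2$.
\end{proof}

For a prime $q\notin S$ we identify functions on $X\times\F_q^2$ with functions on $X'$, as follows. Let $L_q=q^{-1}\Z_q\times\Z_q^{2n-1}\subseteq\Q_q^{2n}$. Its symplectic dual $L_q^\perp\subseteq L_q$ has measure $1/q$. The map $z\mapsto(qz_1,z_{n+1})$ identifies $L_q/L_q^\perp$ with $\F_q^2$, and $\omega$ with $(st'-s't)/q$. So a function on $\F_q^2$ is a function on $\Q_q^{2n}$ supported in $L_q$, and for even functions the two Fourier transforms agree. At every prime $p\notin S\cup\{q\}$ we insert the factor $\chi_{\Z_p^{2n}}$. This identification is isometric, and under it
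$$\cF'=\sigma\cF_X\otimes\cF_q,\qquad\tau_r=\tau_r\otimes\tau_r\quad(r\in\langle S\rangle),$$
where $\sigma$ interchanges the two real variables.

\subsection{Proof of Theorem \ref{t:eigen}}
For a nonzero $L^2$ function $\Phi$ on any of our spaces put $c_r(\Phi)=\ip{\tau_r\Phi}{\Phi}/\|\Phi\|^2$. For a set $B$ in $\R^{2n}$ or in $X$ we have $c_r(\chi_B)=r^{-n}\vol(B\cap rB)/\vol(B)$. Fix $\varepsilon>0$ and a finite set $\mathcal R\subseteq\Q\cap(0,1]$. It suffices to find a symmetric finite disjoint union of balls $B$ with
\begin{equation}\label{e:goal}
\|T\chi_B-\chi_B\|\ll\varepsilon\|\chi_B\|,\qquad c_r(\chi_B)=r^n+O(\varepsilon)\quad(r\in\mathcal R).
\end{equation}
By \eqref{e:iota} we can choose $S$ and $W$ as in \eqref{e:W} so that $\mathcal R\subseteq\langle S\rangle$ and $\|T-W\cF\|\leq\varepsilon$.

Let $\mathcal B$ be a large cube in $\langle S\rangle\cong\Z^S$, and let
$$\Omega=\{(x,y,z)\in X:\ \|x\|<1,\ \|y\|<\varrho(z),\ \varrho(z)\in\mathcal B\}.$$
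The set $\{\varrho=t\}$ is compact and open, with measure proportional to $t^{-2n}$. Hence all elements of $\mathcal B$ contribute equally to $\vol(\Omega)$, and
$$c_r(\chi_\Omega)=r^n\,\frac{\#(\mathcal B\cap r\mathcal B)}{\#\mathcal B}=r^n+O(\varepsilon)\qquad(r\in\mathcal R).$$

Let $E$, $U$ and $\widetilde\Omega$ be given by Proposition \ref{p:model}, and let $f=\chi_{\widetilde\Omega}/\|\chi_{\widetilde\Omega}\|$. The nonempty fibers of $\widetilde\Omega$ are dilates of $\Omega$, so $\ip{(\tau_r\otimes1)f}{f}=c_r(\chi_\Omega)$. Apply Lemma \ref{l:finite} to $U$, and put
$$f_+=(1\otimes j_+)f,\qquad f_-=(\sigma\otimes j_-)f,\qquad T'=W\cF'.$$
The functions $f_\pm$ are indicator functions multiplied by the same positive constant. As $\eta\to0$, the lemma gives $\|f_\pm\|=1+o(1)$ and, for each fixed $r\in\langle S\rangle$,
$$\ip{\tau_rf_\pm}{f_\pm}=c_r(\chi_\Omega)+o(1),\qquad\ip{\tau_rf_\pm}{f_\mp}=o(1).$$
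Since $\sum|w_r|<\infty$ and $\sigma$ commutes with each $\tau_r$, it also gives
$$T'f_+=(\sigma\otimes j_-)(T_X\otimes U)f+o(1)=f_-+O(\varepsilon)+o(1)$$
in $L^2$. As $T'$ is a unitary involution, $\|T'f_--f_+\|=\|T'f_+-f_-\|$.

Let $\Phi$ be the indicator of the set where $f_++f_->0$. It is a multiple of $f_++f_--\min(f_+,f_-)$, and $\|\min(f_+,f_-)\|^2=\ip{f_+}{f_-}=o(1)$. So for small $\eta$
\begin{equation}\label{e:Phi}
\|T'\Phi-\Phi\|\ll\varepsilon\|\Phi\|,\qquad c_r(\Phi)=r^n+O(\varepsilon)\quad(r\in\mathcal R).
\end{equation}

As a function on $X'$, $\Phi$ is the indicator of a finite union of products of two centered balls and a symmetric compact open set. Hence $\Phi\in\mathcal C$. For small $\delta$ the terms of $\cJ_\delta\Phi$ have disjoint supports, so $\cJ_\delta\Phi=\chi_B$ for a symmetric finite disjoint union of balls $B$. By Lemma \ref{l:transfer} and dominated convergence, as $\delta\to0$ we have $\|\chi_B\|\to\|\Phi\|$, $c_r(\chi_B)\to c_r(\Phi)$, and
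$$\ip{W\cF\chi_B}{\chi_B}=\sum_rw_r\ip{\cF\cJ_\delta\Phi}{\cJ_\delta\tau_{1/r}\Phi}\to\ip{T'\Phi}{\Phi}.$$
Both $W\cF$ and $T'$ are unitary, so $\|W\cF\chi_B-\chi_B\|\to\|T'\Phi-\Phi\|$. Thus \eqref{e:goal} follows from \eqref{e:Phi}.\qed

\section{Applications to counting}
We now prove Theorem \ref{t:range}. The origin is tacitly removed from all sets.

\subsection{Mean square bounds}
Let $f$ be the even part of $\chi_B$. Apply \eqref{e:KY} to $f$ and to $Zf$. Since $\iota$ is a unitary involution with $\iota Z=Z\cF$, we get
\begin{equation}\label{e:M}
M_{\rm pr}(B)=\frac{\zeta(2n)\|f+\iota f\|^2}{\vol(B)},\qquad M(B)=\frac{\|Zf+\iota Zf\|^2}{\zeta(2n)\vol(B)}=\frac{\|Z(f+\cF f)\|^2}{\zeta(2n)\vol(B)}.
\end{equation}
As $0\leq f\leq1$ and $\int f=\vol(B)$, we have $\|f\|^2\leq\vol(B)$ and
$$\|Zf\|^2=\sum_{k,l\geq1}\int f(kx)f(lx)dx\leq\sum_{k,l\geq1}\frac{\vol(B)}{\max(k,l)^{2n}}=(2\zeta(2n-1)-\zeta(2n))\vol(B).$$
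This proves \eqref{e:range}.

\subsection{The endpoints}
Let $B_j$ be the sets of Theorem \ref{t:eigen}. By \eqref{e:M}, $M_{\rm pr}(B_j)$ tends to $0$ if $T=-\iota$ and to $4\zeta(2n)$ if $T=\iota$, while $M(B_j)\to0$ if $T=-\cF$. If $T=\cF$, dominated convergence gives
$$M(B_j)=\frac4{\zeta(2n)}\sum_{k,l\geq1}\frac{c_{k/l}(\chi_{B_j})}{(kl)^n}+o(1)\to\frac4{\zeta(2n)}\sum_{k,l\geq1}\frac1{\max(k,l)^{2n}}=\frac{8\zeta(2n-1)}{\zeta(2n)}-4.$$
So all four endpoints are approached.

\subsection{Increasing families}
We treat $M_{\rm pr}$; the proof for $M$ is the same. For symmetric $B$, \eqref{e:M} says that $\vol(B)M_{\rm pr}(B)=Q(\chi_B)$, where $Q$ is a bounded, nonnegative, $G$-invariant quadratic form on $L^2_{\rm even}$.

Fix $\kappa$ in the interval. By mixing sets near the two endpoints, we find finite lists $\mathcal L_i$ of bounded symmetric sets, with repetitions allowed, for which the total of $Q$ divided by the total volume tends to $\kappa$. Concatenate the lists, repeating $\mathcal L_i$ until the accumulated volume exceeds both $i$ and $i$ times the total volume of $\mathcal L_{i+1}$. We obtain a sequence of sets $A_1,A_2,\dots$ such that $V_j=\sum_{i\leq j}\vol(A_i)$ satisfies
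$$V_j\to\infty,\qquad V_{j+1}/V_j\to1,\qquad V_j^{-1}\sum_{i\leq j}Q(\chi_{A_i})\to\kappa.$$

On $L^2(\R^{2n})$ the operators $\pi(g_t)^{-1}$ tend weakly to $0$ as $t\to\infty$. So for any bounded symmetric sets $A$ and $A'$,
$$\vol(A'\cup Ag_t)\to\vol(A')+\vol(A),\qquad Q(\chi_{A'\cup Ag_t})\to Q(\chi_{A'})+Q(\chi_A).$$
Define $A'_0=\emptyset$ and $A'_j=A'_{j-1}\cup A_jg_{t_j}$, with $t_j$ so large that both limits are attained to within $2^{-j}$. Then $\vol(A'_j)=V_j+O(1)$ and $Q(\chi_{A'_j})/V_j\to\kappa$.

For $\vol(A'_j)\leq V<\vol(A'_{j+1})$, let $B_V$ be the union of $A'_j$ and the part of $A'_{j+1}$ inside a centered ball, with radius chosen so that $\vol(B_V)=V$. This family is increasing, and $\|\chi_{B_V}-\chi_{A'_j}\|^2=o(V)$. Since $Q^{1/2}$ is a bounded seminorm, $M_{\rm pr}(B_V)=Q(\chi_{B_V})/V\to\kappa$.\qed

\begin{thebibliography}{GKY22}
\bibitem[AK16]{AK} J.~S. Athreya and I.~Konstantoulas, \emph{Discrepancy of general symplectic lattices}, arXiv:1611.07146.
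\bibitem[BF22]{BF} C.~Burrin and S.~Fairchild, \emph{Pairs in discrete lattice orbits with applications to Veech surfaces}, with an appendix by J.~Chaika, arXiv:2211.14621.
\bibitem[CH26]{CH} J.~Conrad and K.~Holm, \emph{Lattice moments and quantum designs}, arXiv:2610.40481.
\bibitem[vDH03]{vDH} W.~van Dam and P.~Hayden, \emph{Universal entanglement transformations without communication}, Phys. Rev. A \textbf{67} (2003), 060302.
\bibitem[GKY22]{GKY} A.~Ghosh, D.~Kelmer and S.~Yu, \emph{Effective density for inhomogeneous quadratic forms I: generic forms and fixed shifts}, Int. Math. Res. Not. IMRN (2022), 4682--4719.
\bibitem[GKP01]{GKP} D.~Gottesman, A.~Kitaev and J.~Preskill, \emph{Encoding a qubit in an oscillator}, Phys. Rev. A \textbf{64} (2001), 012310.
\bibitem[HK26]{HK} K.~Holm and S.~Kim, \emph{Explicit second moments of symplectic Siegel transforms}, arXiv:2610.03499.
\bibitem[HM79]{HM} R.~Howe and C.~C. Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. \textbf{32} (1979), 72--96.
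\bibitem[Kat88]{Katz} N.~M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Princeton University Press, 1988.
\bibitem[KY21]{KY} D.~Kelmer and S.~Yu, \emph{The second moment of the Siegel transform in the space of symplectic lattices}, Int. Math. Res. Not. IMRN (2021), 5825--5859; arXiv:1802.09645.
\bibitem[Mar91]{Mar} G.~A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.
\bibitem[Rat91]{Rat} M.~Ratner, \emph{Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. \textbf{63} (1991), 235--280.
\bibitem[Rog55]{Rog} C.~A. Rogers, \emph{Mean values over the space of lattices}, Acta Math. \textbf{94} (1955), 249--287.
\bibitem[RSW24]{RSW} R.~R\"uhr, Y.~Smilansky and B.~Weiss, \emph{Classification and statistics of cut-and-project sets}, J. Eur. Math. Soc. \textbf{26} (2024).
\bibitem[Sch60]{Sch} W.~M. Schmidt, \emph{A metrical theorem in geometry of numbers}, Trans. Amer. Math. Soc. \textbf{95} (1960), 516--529.
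\bibitem[Tit66]{Tits} J.~Tits, \emph{Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. \textbf{9}, Amer. Math. Soc., 1966, 33--62.
\bibitem[Vee98]{Vee} W.~A. Veech, \emph{Siegel measures}, Ann. of Math. \textbf{148} (1998), 895--944.
\bibitem[Wei65]{Weil} A.~Weil, \emph{Sur la formule de Siegel dans la th\'eorie des groupes classiques}, Acta Math. \textbf{113} (1965), 1--87.
\end{thebibliography}
\end{document}
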